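# A short proof of the rainbow saturation theorem for complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborti, Hendrey, Lund and Tompkins proved that, for large $n$, the rainbow saturation number of $K_r$ equals $\alpha_r(n-\alpha_r)+\beta_r$, where $r+\Omega(r^{1/3})\le\alpha_r\le r+\sqrt r$. We give a short self-contained proof. The formula follows from one application of the sunflower lemma. The lower bound, with a better constant, follows from a three-step branching argument. Two appendices concern the upper bound $r-2+\sqrt{r-1}$ printed in the original theorem. It is false for $r=16$, but true for all large $r$, because $\alpha_r\le r+O(r^{2/5})$.

## 1. Introduction

Edges are coloured from an infinite palette, and $c(e)$ is the colour of $e$. A subgraph is *rainbow* if its edges have distinct colours. Fix $r\ge3$. A coloured graph is *saturated* if it has no rainbow $K_r$, but adding any missing edge in any colour creates one. Let $\operatorname{sat}(n,\mathcal R(K_r))$ be the least number of edges of a saturated graph on $n$ vertices.

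Girão, Lewis and Popielarz [5] conjectured that this number is $2(r-2)n+O(1)$. This was disproved independently by Behague, Johnston, Letzter, Morrison and Ogden [1] and by Chakraborti, Hendrey, Lund and Tompkins [2]. The best previous result I know is Theorem 1.3 of [2], and I know of no proof other than the original. We prove it in the following form. Put
$$h(1)=h(2)=1,\qquad h(3)=2,\qquad h(k)=\left\lceil\frac{\sqrt{4k-3}-1}{2}\right\rceil\quad(k\ge4),$$
so that $h(k)\le\lceil\sqrt k\,\rceil$.

**Theorem 1.** *Let $r\ge3$ and $k=r-2$. There are integers $\alpha_r,\beta_r$ with*
$$k+(k/5)^{1/3}\le\alpha_r\le k+h(k),\qquad 0\le\beta_r\le\binom{\alpha_r}2,$$
*such that $\operatorname{sat}(n,\mathcal R(K_r))=\alpha_r(n-\alpha_r)+\beta_r$ for all sufficiently large $n$.*

For every $r$, the lower bound is larger than the bound $k+\frac12k^{1/3}-\frac12$ of [2].

The upper bound is exactly the one proved in [2, Lemmas 3.5, 3.7, 3.8]. However, the statement of [2, Theorem 1.3] prints it as $k+\sqrt{k+1}$. The inequality $h(k)\le\sqrt{k+1}$ holds for $k\le13$ and fails for $k=14$. The next result shows that the printed statement needs correcting.

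**Theorem 2.** (a) $\alpha_{16}=18>14+\sqrt{15}$. (b) $\alpha_r\le r+O(r^{2/5})$.

Thus the printed bound holds for $r\le15$ and for all large $r$, but not for $r=16$. I do not determine the full finite set of exceptions. Part (b) also disproves Conjecture 5.1 of [2], that $\alpha_r=k+h(k)$ for $k\ge4$. Theorem 2 is proved in the appendices and is not used for Theorem 1.

**What is simpler.** The two long parts of the original proof are replaced.

* For the lower bound, [2, Lemma 3.10] passes to a minimal graph, recolours it, and double counts several kinds of incidences. Lemma 3 below counts the vertices directly.
* For the structure of extremal graphs, [2] uses a general lemma on sparse graphs, proved in three stages with an auxiliary distance graph (Lemma 2.1). It also uses an iterated pigeonhole argument on colours (Lemma 3.1). Here one sunflower controls neighbourhoods and colours together, and an edge count finishes the proof.

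**What is retained.** The definition of a core, the colour tests in Lemma 5, and Steps 1 and 3 of Section 3 come from [2]. So does the construction in Lemma 4, slightly extended to include small $k$. All are proved here. Branching through transversals is a classical idea; see Erdős and Lovász [3] and Gyárfás, Lehel and Tuza [6].

## 2. Cores

A coloured graph $F$ is a *$k$-core* if

1. it has no rainbow $K_{k+1}$;
2. each vertex is avoided by some rainbow $K_k$;
3. each colour is avoided by some rainbow $K_k$.

Its *excess* is $|V(F)|-k$, which is at least $1$. **We define $\alpha_r$ to be the least order of an $(r-2)$-core.**

A *conflict* is the vertex set of a non-edge, or of two distinct edges of the same colour. It has at most four vertices. A *cover* is a set meeting every conflict. The covers are exactly the complements of the rainbow cliques.

The next two lemmas give the bounds on $\alpha_r$ in Theorem 1.

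**Lemma 3.** *If a $k$-core has excess $m$, then $k\le4m^3+m^2\le5m^3$.*

*Proof.* For each set $Q$ contained in a rainbow $K_k$, fix a cover $T(Q)$ of size $m$ disjoint from $Q$. Consider the sequences of length at most three formed by the rule
$$x_1\in T(\varnothing),\qquad x_2\in T(\{x_1\}),\qquad x_3\in T(\{x_1,x_2\}),$$
as far as these covers are defined. Let $W$ be the set of vertices occurring in them. Then $|W|\le m+m^2+m^3$.

Let $v\notin W$, and take a rainbow $k$-clique $K$ avoiding $v$. The set $K\cup\{v\}$ contains a conflict $C$, and $v\in C$. We can follow the rule for three steps inside $C$. Indeed, each cover meets $C$, and the vertex chosen lies in $W$, hence in $C\setminus\{v\}\subseteq K$, so the next cover is defined. Thus $C=\{x_1,x_2,x_3,v\}$. For some $i$, the edge $vx_i$ therefore has the colour of the side of the triangle $x_1x_2x_3$ opposite $x_i$. Label $v$ by $(x_1,x_2,x_3,i)$. There are at most $3m^3$ labels.

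If distinct $v,v'\notin W$ had the same label, then $\{x_i,v,v'\}$ would be a conflict. The cover $T(\varnothing)\subseteq W$ would have to contain $x_i$. But then the cover $T(\{x_i\})\subseteq W\setminus\{x_i\}$ would miss this conflict. So the labels are distinct, and $k+m\le|W|+3m^3\le m+m^2+4m^3$. ∎

**Lemma 4.** *For every $k\ge1$ there is a $k$-core of excess $h(k)$.*

*Proof.* Let $t=h(k)+1$, so that $k-1\le2\binom t2$. Take a rainbow complete graph on $t$ *hubs* and $k-1$ other vertices. Assign each non-hub to a pair of hubs, with at most two assigned to each pair. For a pair $s=\{x,y\}$, let $C_s$ consist of $s$ and its assigned vertices.

* If $C_s=s$, delete $xy$.
* If $C_s=\{x,y,p\}$, give $xp$ and $yp$ a common new colour.
* If $C_s=\{x,y,p,q\}$, give $xp$ and $yq$ a common new colour.

The conflicts are exactly the sets $C_s$. A cover remains a cover when each non-hub in it is replaced by a hub of its pair, and it then omits at most one hub. So every cover has at least $t-1$ vertices, which gives condition 1.

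The hubs outside $s$, together with any one vertex of $C_s$, form a cover of size $t-1$. This gives condition 2. It also gives condition 3 for each colour whose edges share a vertex. Any other colour in use lies on two edges $xp,yq$. In that case $k\ge3$, so $t\ge3$, and we use a cover consisting of $t-1$ hubs including $x$ and $y$. ∎

## 3. The exact formula

Write $k=r-2$ and $\alpha=\alpha_r\ge2$. We use $N(w)$ for the neighbourhood of $w$, and $N[w]=N(w)\cup\{w\}$.

We need the sunflower lemma of Erdős and Rado [4]: *for all $s$ and $p$, every large enough family of sets of size at most $s$ has $p$ members whose pairwise intersections all equal one set, the kernel.* (Take a maximal disjoint subfamily. If it has fewer than $p$ members, some point lies in many sets of the family. Remove it from these sets and use induction on $s$.)

**Lemma 5.** *Let $v,w$ be distinct non-adjacent vertices of a saturated graph $G$. Let $U$ be the set of their common neighbours $a$ with $c(va)\ne c(wa)$. If no edge from $w$ to $U$ has a colour occurring in $G[U]$, then $|U|\ge\alpha$.*

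*Proof.* Obtain $F$ from $G[U]$ by deleting each edge $ab$ with $c(wa)=c(wb)$. Then $F$ has no rainbow $K_{k+1}$, since with $w$ it would form a rainbow $K_r$.

Adding $vw$ in any colour $\gamma$ creates a rainbow $K_r$ through $vw$. Its other vertices form a rainbow $K_k$ in $F$ that avoids $\gamma$. If $\gamma=c(wa)$, this clique also avoids the vertex $a$. So $F$ is a $k$-core. ∎

Put $\beta(n)=\operatorname{sat}(n,\mathcal R(K_r))-\alpha(n-\alpha)$, and let $n$ be large in terms of $r$.

**Step 1: $\beta(n)\le\binom\alpha2$.**

Join a $k$-core $F$ of order $\alpha$ completely to an independent set of $n-\alpha$ vertices, using distinct new colours. By condition 1 there is no rainbow $K_r$.

Adding an edge $vw$ outside $F$, in any colour $\gamma$, creates one. If $\gamma=c(va)$ or $\gamma=c(wa)$ for some $a\in V(F)$, use a rainbow $K_k$ of $F$ avoiding $a$. Otherwise use one avoiding $\gamma$. Now add coloured edges greedily until the graph is saturated. They all lie inside $F$, which proves the bound.

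**Step 2: a saturated $n$-vertex graph $G$ with fewest edges has a set $S$ of $\alpha$ vertices adjacent to all vertices outside $S$.** In particular, $\beta(n)\ge0$.

By Step 1, $e(G)\le\alpha n$. Call a vertex *heavy* if its degree is at least $4\alpha^3$, and *light* otherwise. At most $n/(2\alpha^2)$ vertices are heavy, and at most $\alpha n/(\alpha+1)$ light vertices have more than $\alpha$ heavy neighbours. Since $2\alpha^2>\alpha+1$, this leaves $\Omega(n)$ light vertices with at most $\alpha$ heavy neighbours. To each such $w$ assign the set
$$A_w=N[w]\cup\{(a,c(wa)):a\in N(w)\}.$$
These sets are distinct and of bounded size. So there is a sunflower $(A_w)_{w\in W}$ with $|W|=4\alpha^3+1$. Let $S$ be the set of vertices in its kernel.

Each vertex of $S$ lies in $N[w]$ for all $w\in W$, so it is heavy. Hence $S\subseteq N(w)$ for all $w\in W$, and $|S|\le\alpha$. The sets $N[w]\setminus S$ are pairwise disjoint. So any two members of $W$ are non-adjacent and have common neighbourhood $S$.

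For each $a\in S$, the sunflower property makes the colours $c(wa)$, $w\in W$, either all equal or all distinct. Let $U\subseteq S$ be the set of vertices for which they are distinct. Discard from $W$ every $w$ that has an edge to $U$ in a colour occurring in $G[S]$. Each choice of a vertex of $U$ and a colour discards at most one $w$. So at most $\alpha\binom\alpha2$ members are lost, and more than $3\alpha^3$ remain. Lemma 5, applied to two of them, gives $|U|\ge\alpha$. Thus $U=S$ and $|S|=\alpha$.

Suppose $v\notin S$ is not adjacent to all of $S$. Then $v\notin W$. For each remaining $w\in W$, the vertex $v$ has a neighbour in $N[w]\setminus S$. Otherwise $v$ and $w$ would be non-adjacent, with common neighbourhood a proper subset of $S$, contrary to Lemma 5. So $v$ has more than $3\alpha^3$ neighbours outside $S$. If there were $z\ge1$ such vertices $v$, then
$$e(G)\ge\alpha(n-\alpha-z)+\tfrac32\alpha^3z>\alpha(n-\alpha)+\binom\alpha2,$$
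contrary to Step 1.

**Step 3: $\beta(n-1)\le\beta(n)$.**

Take $G$ and $S$ as in Step 2. For each non-edge $ab$ inside $S$, mark the vertices of one rainbow $K_r$ created by adding $ab$ in some colour. The same vertices work for every colour of $ab$, except the $\binom r2-1$ colours on the other edges of this copy. Mark one further copy for each of these colours.

The number of marked vertices is bounded in terms of $r$, and $G-S$ has at most $\binom\alpha2$ edges. So some unmarked vertex $x$ has $N(x)=S$. A copy of $K_r$ created by adding an edge not incident with $x$ can contain $x$ only if that edge lies inside $S$. For such edges the marked copies suffice. Hence $G-x$ is saturated. It has $e(G)-\alpha$ edges, so $\beta(n-1)\le\beta(n)$.

For large $n$ the integers $\beta(n)$ are therefore non-decreasing and lie between $0$ and $\binom\alpha2$. They are eventually constant. **This completes the proof of Theorem 1.** ∎

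## Appendix A. Proof of Theorem 2(a)

Take a $k$-core and a $k'$-core with disjoint sets of colours, and join them completely using distinct new colours. The rainbow cliques of this *join* are the unions of rainbow cliques of its two parts. So it is a $(k+k')$-core, and the excesses add.

Lemma 4 gives $\alpha_{16}\le18$. Suppose a $14$-core has excess at most $3$. Joining it with copies of the two-vertex $1$-core if necessary, we obtain a core $F$ of excess exactly $3$ with at least $17$ vertices. We show that this is impossible. (A closely related analysis of weighted graphs appears in [7].)

Take a minimal family of three-element covers with union $V(F)$. Each member has a *private* vertex, lying in no other member. Choose one in each member and delete it. The remaining pairs form a multigraph $M$ without isolated vertices. If $M$ has $v$ vertices and $e$ edges, then $v+e=|V(F)|\ge17$. Let $\mu(xy)\ge0$ denote the multiplicity of $xy$.

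$(*)$ *For distinct $x,y\in V(M)$, there is a set $Z_{xy}\subseteq V(M)\setminus\{x,y\}$ of size at most $4-\mu(xy)$ that meets every edge not joining $x$ to $y$.*

Indeed, $\{x,y\}$ is not a cover, so some conflict avoids it. This conflict meets all our triples, so it contains the deleted vertices of the $\mu(xy)$ triples through $x$ and $y$. Drop these. Replace any other deleted vertex in the conflict by an end of its edge outside $\{x,y\}$. This proves $(*)$.

Note that $Z_{xy}$ contains all neighbours of $x$ or $y$ other than $x,y$. Let $d(x)$ be the number of neighbours of $x$, and $D(x)$ its degree counted with multiplicity. Every edge satisfies $\mu(xy)\le5-d(x)$. Hence $d(x)\le4$ and $D(x)\le d(x)(5-d(x))\le6$.

*All multiplicities are at most 2.* Otherwise $(*)$ gives $v\le7$ and $e\le9$.

*All degrees $D(x)$ are at most 4.* Otherwise $x$ has exactly three neighbours $y,z,u$, with $xy$ and $xz$ double. Then $Z_{xy}=\{z,u\}$ and $Z_{xz}=\{y,u\}$, so every edge not inside $\{x,y,z\}$ meets $u$. Thus $Z_{xu}$ contains all vertices except $x,u$, and $v\le6-\mu(xu)$. Since $d(u)\le3$ or $D(u)=4$, we also have $e\le6+D(u)\le10+\mu(xu)$. This gives $v+e\le16$.

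It follows that $e\le2v$, so $v\ge6$. Next, $d(x)\le3$ for every $x$. For if $d(x)=4$, take a vertex outside $N[x]$ and a neighbour $y$ of it; then $Z_{xy}$ is too large. Now $(*)$ gives
$$e\le2+2\cdot4\ \text{ if $M$ has a double edge},\qquad e\le1+3\cdot3\ \text{ otherwise}.$$
So $e\le10$ and $v\ge7$.

A minimal set of edges covering $V(M)$ is a union of disjoint stars. Let their numbers of leaves be $\ell_1\ge\dots\ge\ell_s\ge1$. Here $s\ge2$, because $\ell_1\le3$. Applying $(*)$ to the first two centres gives $\ell_1+\ell_2+s-2\le4$. As $v\ge7$, only two cases remain.

* **$(\ell_i)=(1,1,1,1)$.** By $(*)$ there is no further edge, so $v+e=12$.
* **$(\ell_i)=(2,1,1)$.** Then $v=7$ and $e=10$. Let $u$ be the centre of the first star. Applying $(*)$ to the edges at $u$ gives $D(u)=2$. If some edge $xy$ is double, then $Z_{xy}$ has at most two vertices and meets both edges at $u$ and another star. So $u\in Z_{xy}$ and $e\le2+2+4$. If $M$ is simple, all vertices except $u$ have degree $3$. Take an edge $xy$ with $x\in N(u)$ and $y\ne u$. Then $u\in Z_{xy}$ and $e\le1+2+3+3$.

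Each case is a contradiction. ∎

## Appendix B. Proof of Theorem 2(b)

Let $t\ge4$, and let $P$ be the set of pairs in $[t]=\{1,\dots,t\}$. Take disjoint copies $F_1,\dots,F_t$ of the graph of Lemma 4 with $k=t(t-1)+1$, using disjoint sets of colours. Index the hubs of each copy by $[t]$. Let $p_{s,i},q_{s,i}$ be the two vertices of $F_i$ assigned to $s\in P$.

Add three independent sets: $X$ of size $|P|$, $Y=\{y_i:i\in[t]\}$, and $Z=\{z_s:s\in P\}$. Add also a vertex $w_{x,s,i}$ for each $(x,s,i)\in X\times P\times[t]$. Join all remaining pairs using new colours, which are distinct except that
$$c(q_{s,i}y_i)=c(q_{s,i}z_s),\qquad c(p_{s,i}x)=c(w_{x,s,i}z_s).$$
No edge occurs in two of these equations. So the conflicts are those inside the $F_i$, the pairs inside $X$, $Y$ or $Z$, and the sets
$$\{q_{s,i},y_i,z_s\},\qquad\{p_{s,i},x,z_s,w_{x,s,i}\}.$$
Put $m=t(t-1)+(|X|-1)+(|Y|-1)+(|Z|-1)+1$.

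Suppose a cover has fewer than $m$ vertices. Then it has exactly $t-1$ vertices in each $F_i$, it omits exactly one $x\in X$, one $y_i$ and one $z_s$, and it contains no $w$-vertex. So it contains both $p_{s,i}$ and $q_{s,i}$. Dropping one of them leaves a cover of $F_i$ of size $t-2$, which is impossible.

On the other hand, for each $(x,s,i)$ there is a cover of size $m$ consisting of

* all of $X\cup Y\cup Z$ except $x,y_i,z_s$;
* all hubs, in every copy, whose index is outside $s$;
* the vertices $q_{s,i}$ and $w_{x,s,i}$, and $p_{s,j}$ for all $j\ne i$.

Every vertex lies in one of these covers. This also gives condition 3 for each colour whose edges share a vertex. For the repeated colour of a pair $s'$ inside a copy, choose $s$ disjoint from $s'$. For the colour of $p_{s',j}x'$, choose $x\ne x'$ and $s\ne s'$.

So we have a $k_t$-core of excess $m=O(t^2)$, where $k_t=t\binom t2^2+O(t^3)$ is a polynomial in $t$ of degree five. Given a large $k$, take the largest $t$ with $k_t<k$. Then $t=O(k^{1/5})$ and $k-k_t=O(t^4)$. Lemma 4 gives a $(k-k_t)$-core of excess $O(t^2)$. The join of the two cores is a $k$-core of excess $O(k^{2/5})$. ∎
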